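\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ind}{\mathsf i}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fix}{\mathsf{Fix}}
\DeclareMathOperator{\Fr}{\mathsf{Fr}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{\bf Fixed points and small orbits of local actions of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

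\begin{abstract}
Consider a continuous local action of a connected nilpotent Lie group on an $n$-manifold, or on any $n$-dimensional Euclidean neighborhood retract, $n\ge2$. Let $K$ be an isolated compact set of fixed points of a one-parameter subgroup.

{\em Theorem:} If $K$ has nonzero index, it meets an orbit of dimension at most $n-2$.

For surfaces this is the fixed-point theorem of M.~W.~Hirsch. The bound is optimal for every $n$, and the theorem fails for every connected Lie group that is not nilpotent.
\end{abstract}

\tableofcontents

\section{Introduction}

{\em Notation:} $G$ is a connected Lie group, $e$ its identity and $\fg$ its Lie algebra. $M$ is a Euclidean neighborhood retract (ENR) with a fixed metric; examples are topological manifolds, with or without boundary, and finite polyhedra. The least covering dimension of a neighborhood of $p$ is written $\dim_pM$. The frontier of a set $S$ is $\Fr S$, and $\TT^k:=\RR^k/2\pi\ZZ^k$. Actions are only assumed to be continuous.

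\smallskip
By the theorems of Poincar\'e, Hopf and Lefschetz, a flow on a compact manifold with $\chi\ne0$ has a stationary point. On surfaces, Lima \cite{Lima} obtained the same conclusion for actions of $\RR^k$, and Plante \cite{Plante} weakened commutativity to nilpotency:

\begin{theorem*}[\sc Plante]
If $G$ is nilpotent and acts on a compact surface $M$ with $\chi(M)\neq0$, then $\Fix G\ne\varnothing$.
\end{theorem*}

Hirsch \cite{Hirsch} localized this result. Under a local action of $G$, each $X\in\fg$ has a local flow $\varphi^X$, with stationary set $\Fix X$. A precompact open set $U$ is {\em isolating} for $X$ if $\Fr U$ misses $\Fix X$, and then $K:=U\cap\Fix X$ is an {\em $X$-block}. Its index $\ind_K(X)=\ind(X,U)$ is the fixed-point index of $\varphi^X_t|U$ for small $t>0$. The block is {\em essential} if this integer is nonzero.

\begin{theorem*}[\sc Hirsch]
For a local action of a nilpotent $G$ on a surface, every essential $X$-block meets $\Fix G$.
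\end{theorem*}

We determine what becomes of this theorem in arbitrary dimension. Let $\fg_p$ be the stabilizer of $p$ in $\fg$. The orbit of $p$ has {\em dimension} $d(p):=\dim\fg/\fg_p$ and {\em codimension}
\[
\codim(p):=\dim_pM-d(p).
\]
Thus $\Fix G$ is the set where $d=0$.

\begin{theorem}\label{main}
Let a nilpotent $G$ act locally on an ENR $M$, and let $K$ be an essential $X$-block. Then $K$ contains a fixed point of $G$ or a point whose orbit has codimension at least $2$.

In particular, if $\dim M\le n$ and $n\ge2$, then $K$ meets an orbit of dimension at most $n-2$.
\end{theorem}

Taking $n=2$ removes the manifold hypothesis from Hirsch's theorem:

\begin{corollary}
For a local action of a nilpotent $G$ on an ENR of dimension at most $2$, every essential block meets $\Fix G$. \qed
\end{corollary}

Taking $U=M$ extends Plante's theorem:

\begin{corollary}\label{compact}
Every action of a nilpotent $G$ on a compact $n$-dimensional ENR with $n\geq2$ and $\chi\ne0$ has an orbit of dimension at most $n-2$. \qed
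\end{corollary}

There is also a fixed-point criterion valid in all dimensions. On a surface its countability hypothesis holds automatically.

\begin{corollary}\label{countable}
In Theorem \ref{main}, suppose some neighborhood of $K$ meets only countably many orbits of positive dimension and codimension at least $2$. Then $K$ meets $\Fix G$.
\end{corollary}

Neither the bound nor the class of groups in Theorem \ref{main} can be improved:

\begin{theorem}\label{sharp}
For every $n\ge3$ there are a nilpotent $G$, a global action of $G$ on $S^1\times\RR^{n-1}$, and $X\in\fg$, such that $\Fix X$ is a circle of index $\pm1$ and every orbit has dimension at least $n-2$.
\end{theorem}

\begin{theorem}\label{converse}
If $G$ is not nilpotent, it has a transitive action on a manifold of positive dimension for which some $X\in\fg$ has an essential block.
\end{theorem}

\subsection*{Discussion}

The earlier results in higher dimensions known to us concern abelian groups and require differentiability.

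\smallskip
$\bullet$ A smooth action of $\RR^k$ on a closed $n$-manifold with $\chi\ne0$ has an orbit of dimension less than $n/2$ (Molino and Turiel \cite{MT}). Turiel \cite{Turiel} gives further bounds of this type, and studies smooth $\RR^k$-actions whose orbits all have codimension at most one. These are the closest precedents for the conclusion of Theorem \ref{main}.

\smallskip
$\bullet$ In dimension at most $4$, an analytic vector field commuting with an analytic field $X$ vanishes somewhere in each essential $X$-block (Bonatti \cite{Bonatti}). For partial results with finite differentiability in dimension $3$, see Bonatti and Santiago \cite{BS} and Alvarez, Bonatti and Santiago \cite{ABS}.

\smallskip
$\bullet$ For $n=3$ the group in Theorem \ref{sharp} is $\RR^2$, and its one-dimensional orbits are circles filling an annulus. This is the configuration that \cite{BS} excludes for $C^1$ fields. Condition (a) in Section \ref{sec:examples} is an iterated form of the relation found there between return times and the ratio of the two fields.

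\smallskip
The proofs of Plante and Hirsch rest on the structure of minimal sets in surfaces. We retain their use of ideals containing the stabilizers, and Hirsch's device of perturbing $X$ within $\fg$, but we need neither minimal sets nor their theorems. When all orbits have codimension at most one, those that are not open form a lamination whose transversals are trees. We compose the flow of a generic element of $\fg$ with a small push across this lamination. The resulting map has its fixed points in open orbits, where we show that their total index is zero.

\paragraph{Open questions.} We do not know whether $n-2$ is optimal for closed manifolds in Corollary \ref{compact}. Nor do we know the best bound in Theorem \ref{main} when $G$ is required to be abelian and $n\ge4$; Proposition \ref{abelian} shows that it is at least $\lfloor (n-1)/2\rfloor$. Our examples make no claim about $C^1$ actions.

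\section{Local actions}

We use only the germ of the action along $\{e\}\times M$, so the following definition, which includes that of \cite{Hirsch}, suffices.

\begin{definition}
A {\em local action} is a continuous map $(g,p)\mapsto gp$ from an open neighborhood of $\{e\}\times M$ in $G\times M$ to $M$, such that $ep=p$, and $g(hp)=(gh)p$ on a neighborhood of $\{(e,e)\}\times M$.
\end{definition}

On a precompact open set, all $g$ near $e$ act as homeomorphisms onto open sets. Put
\[
\varphi^Y_t(p):=\exp(tY)p,\qquad
\fg_p:=\{Y\in\fg:\ \varphi^Y_t(p)=p\text{ for all $t$ near }0\},
\]
and $\Fix Y:=\{p: Y\in\fg_p\}$. Two points are in the same {\em orbit} if they are joined by a finite chain of trajectories of the local flows $\varphi^Y$.

The next lemma constructs slices by the classical method of averaging, which goes back to Whitney and Gleason.

\begin{lemma}\label{slice}\leavevmode
\begin{description}
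\item[(i)] The set $\{(p,Y):Y\in\fg_p\}$ is closed in $M\times\fg$.
\item[(ii)] $\fg_{gp}=\Ad(g)\fg_p$ for $g$ near $e$, locally uniformly in $p$.
\item[(iii)] $\fg_p$ is a subalgebra.
\item[(iv)] Let $\fm$ be a linear complement of $\fg_p$. There are an open ball $B\subset\fm$ about $0$ and a set $T\subset M$ containing $p$, such that $(x,\tau)\mapsto\exp(x)\tau$ maps $B\times T$ homeomorphically onto an open neighborhood of $p$.
\end{description}
\end{lemma}

\begin{proof}
For $(p,Y)$ in a compact set, the flow law holds on a uniform time interval. If $Y\in\fg_p$, then $p$ is fixed throughout that interval, which gives (i). The group law gives (ii).

Call a continuous real function $f$ defined near $p$ {\em regular} if $f(gq)$ has a derivative in $g$ that is continuous in $(g,q)$ near $(e,p)$. Then $Yf(p):=\frac{d}{dt}\big|_{0}f(\exp(tY)p)$ is linear in $Y$. We claim
\begin{equation}\label{eq:stab}
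\fg_p=\{Y:\ Yf(p)=0\text{ for every regular }f\}.
\end{equation}
One inclusion is clear. If $Y\notin\fg_p$, choose a small $t$ and a continuous function $u$ with $u(\exp(tY)p)\ne u(p)$. Using right Haar measure, set
\[
f(q):=\int_G\kappa(h)\,u(hq)\,dh,
\]
where $\kappa\geq0$ is smooth, has integral $1$, and is supported near $e$. Since $f(gq)=\int\kappa(hg^{-1})u(hq)\,dh$, the function $f$ is regular, and so are its translates $q\mapsto f(\exp(t'Y)q)$ for $|t'|\le|t|$. If the support of $\kappa$ is small enough, $f(\exp(tY)p)\ne f(p)$. By the mean value theorem, one of the translates has nonzero $Y$-derivative at $p$. This proves (\ref{eq:stab}).

Hence $\fg_p$ is a linear subspace. By (ii) it is preserved by $\Ad(\exp tY)$ for $Y\in\fg_p$, which proves (iii).

Let $k=\dim\fm$. By (\ref{eq:stab}) there is an $\RR^k$-valued map $f$ with regular components, such that $f(p)=0$ and $Y\mapsto Yf(p)$ is an isomorphism on $\fm$. Apply the implicit function theorem with $q$ as a continuous parameter. For $q$ near $p$, the equation $f(\exp(-x)q)=0$ has a unique small solution $x(q)\in\fm$, continuous in $q$. The map $q\mapsto\big(x(q),\exp(-x(q))q\big)$ is then a local inverse of the evaluation map on $\fm\times f^{-1}(0)$. Restricting to a product neighborhood of $(0,p)$ gives (iv).
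\end{proof}

The slice $T$ is a retract of an open subset of $M$, hence an ENR. Covering dimension is additive for the product of a metric space with a polyhedron \cite{Morita}, so
\begin{equation}\label{eq:codim}
\codim(p)=\dim_pT .
\end{equation}
Both $\dim_pM$ and $-d(p)$ are upper semicontinuous, the latter by (i). Therefore $\codim$ is upper semicontinuous.

\section{The fixed-point index}

We write $I(f)$ for Dold's index of a map from an open subset of an ENR into that ENR, with compact fixed set. We use the following properties \cite[VII.5--6]{Dold}. The index depends only on the germ of $f$ at its fixed set, is additive over disjoint open sets, and vanishes when there is no fixed point. It is constant under homotopies whose fixed points form a compact set. It satisfies $I(fg)=I(gf)$ and is multiplicative on products. For the identity of a compact ENR it is the Euler characteristic.

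Suppose $\varphi^{Y_\nu}_{t_\nu}(p_\nu)=p_\nu$, where $t_\nu\searrow0$, $Y_\nu\to X$ and $p_\nu\to p$. The multiples of $t_\nu$ become dense, so $p\in\Fix X$. Thus a compact set missing $\Fix X$ contains no fixed point of $\varphi^Y_t$ when $Y$ is near $X$ and $t>0$ is small. As in \cite{Hirsch}, it follows that $\ind_K(X)$ is well defined, and that:

\begin{proposition}\label{stable}
If $U$ is isolating for $X$, then for all $Y$ near $X$ it is isolating for $Y$, and $\ind(Y,U)=\ind(X,U)$. \qed
\end{proposition}

We also need the behavior of the index under coverings. A tilde over a set denotes its preimage.

\begin{proposition}\label{cover}
Let $\wt W\to W$ be an $m$-sheeted covering of an open set $W\subset M$, $m<\infty$. Let $V$ be isolating for $Y$, with $\ov V\subset W$, and let $\wt\varphi$ be the lift of $\varphi=\varphi^Y$. Then $I(\wt\varphi_t|\wt V)=m\,\ind(Y,V)$ for small $t>0$.
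\end{proposition}

\begin{proof}
Choose a retraction $r\colon O\to W$ from an open subset of a Euclidean space. Pulling back the covering gives a manifold $\wt O$ and a retraction $\wt r\colon\wt O\to\wt W$. By commutativity it suffices to compare the indices of $\varphi_t r$ and $\wt\varphi_t\wt r$. For small $t$, all points above a fixed point of $\varphi_t|\ov V$ are fixed by $\wt\varphi_t$. Perturb $\varphi_tr$ slightly near its fixed set so that this set becomes finite, and lift the perturbation. Each fixed point now has $m$ fixed points above it, all with the same local index as it has.
\end{proof}

\section{Stabilizers, plaques and gaps}\label{sec:plaques}

Associate to $p\in M$ the ideal
\[
\fa_p:=\fg_p+[\fg,\fg].
\]
It is constant on orbits, by Lemma \ref{slice}(ii) and the triviality of the adjoint action on $\fg/[\fg,\fg]$.

By a {\em tree} we mean a connected open subset of a dendrite (a Peano continuum containing no simple closed curve) with more than one point. We use these standard facts; see \cite[Chapter X]{Nadler}, and \cite{Bing} for the last.
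\begin{itemize}
\item Points $a,b$ are joined by a unique arc $[a,b]$, which lies in every connected set containing them. Three points have a unique {\em median}, the common point of the three arcs joining them.
\item There are only countably many {\em branch points}, that is, points that are medians of three other points. Some countable set meets every nondegenerate arc.
\item Every point has arbitrarily small connected open neighborhoods with finite frontier.
\item There is a compatible metric in which every arc is isometric to an interval.
\end{itemize}

{\em In the rest of this section assume $\codim\le1$ on $M$.} The set
\[
\Lambda:=\{p:\codim(p)=1\}
\]
is then closed.

\begin{lemma}\label{chart}
The ideal $\fa_p$ is locally constant on $M\setminus\Lambda$. On $\Lambda$, the subspace $\fg_p$ has locally constant dimension and varies continuously. For $p\in\Lambda$, the neighborhood $N\cong B\times T$ in Lemma \ref{slice}(iv) can be chosen so that:
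\begin{description}
\item[(i)] $T$ is a tree, $N\cap\Lambda=B\times C$ with $C$ closed in $T$, and $\fa_q$ is constant on each set $B\times\{\tau\}$.
\item[(ii)] $C$ contains all branch points, and each component of $T\setminus C$ has at most two frontier points.
\item[(iii)] Let $q\in N\cap\Lambda$. If $a=(x,\tau)\in\Lambda$ is near $q$ and $Y\in\fg$ is near $0$, then $\exp(Y)a\in B\times\{\tau\}$. Moreover $\exp(Y)a=a$ only if $Y\in\fg_a$.
\end{description}
\end{lemma}

\begin{proof}
If $p\notin\Lambda$, its slice is locally connected and zero-dimensional at $p$. So $p$ is isolated in the slice, and $\exp(B)p$ is a neighborhood of $p$. This proves the first statement. On $\Lambda$, the upper semicontinuous integer-valued functions $\dim_pM$ and $-d(p)$ have constant sum, so both are locally constant. Continuity of $\fg_p$ now follows from Lemma \ref{slice}(i).

(i) By (\ref{eq:codim}) we may take $\dim T=1$. As $T$ is locally compact and locally contractible, $p$ has a neighborhood in $T$ that is a Peano continuum contractible in $T$. A simple closed curve in a one-dimensional space is a retract of that space, since maps from closed subsets to $S^1$ extend. So this neighborhood is a dendrite, and we can shrink $T$ to a tree. The other assertions hold for small $B$ and $T$, because $\codim$ and $\fa$ are constant on orbits.

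(ii) Let $k=\dim B$ and $\tau\in T\setminus C$. By the first paragraph, $M$ is a manifold without boundary near $(0,\tau)$, and its dimension there is $k+1$. If $\tau$ lies on an open arc $J$, invariance of domain shows that $B\times J$ is a neighborhood of $(0,\tau)$. So $\tau$ is not a branch point. If a component of $T\setminus C$ had three frontier points, their median would be a branch point in that component.

(iii) Take $B$ and $T$ so small that, for every $\tau\in C$, the map $(x,y)\mapsto\exp(x)\exp(y)$ from $\fm\times\fg_\tau$ to $G$ is a local diffeomorphism along $B\times\{0\}$. Because $\fg_\tau$ is continuous, we can write
\[
\exp(Y)\exp(x)=\exp(x')\exp(y),
\]
with $x'$ near $x$ and $y\in\fg_\tau$ near $0$, uniformly for $a$ near $q$. Then $\exp(Y)a=(x',\tau)$. If $x'=x$, then $Y=\Ad(\exp x)y\in\fg_a$.
\end{proof}

We call such an $N$ a {\em chart}, and write $\pi\colon N\to T$ for its projection. The sets $B\times\{\tau\}$ with $\tau\in C$ are its {\em plaques}. The components of $T\setminus C$ are its {\em gaps}.

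A change of chart need not respect the product structure over a gap. It does, however, respect the position of plaques:

\begin{lemma}\label{between}
Let $q$ lie in two charts, with projections $\pi_1,\pi_2$. For all $a,b\in M$ and $c\in\Lambda$ sufficiently near $q$,
\[
\pi_1c\in[\pi_1a,\pi_1b]\iff\pi_2c\in[\pi_2a,\pi_2b].
\]
\end{lemma}

\begin{proof}
We may assume $q\in\Lambda$. Two points near $q$ in one plaque of either chart differ by a small element of $G$. By Lemma \ref{chart}(iii) they lie in one plaque of the other chart.

Join $a$ to $b$ by a path $\gamma$ near $q$ with $\pi_1\gamma=[\pi_1a,\pi_1b]$. If $\pi_2c\in[\pi_2a,\pi_2b]$, the connected set $\pi_2\gamma$ contains $\pi_2c$. So some point of $\gamma$ shares a plaque with $c$ in the second chart, hence also in the first. Thus $\pi_1c\in[\pi_1a,\pi_1b]$. The converse follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{main}}

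We prove a statement about arbitrary connected Lie groups.

\begin{theorem}\label{general}
Let $G$ act locally on an ENR and let $K$ be an $X$-block. If $\codim(p)\le1$ and $\fa_p\ne\fg$ for all $p$ in a neighborhood of $K$, then $\ind_K(X)=0$.
\end{theorem}

This implies Theorem \ref{main}. Indeed, suppose $K$ contains neither a fixed point of $G$ nor a point with $\codim\ge2$. By semicontinuity the same is true of a neighborhood of $K$. In a nilpotent Lie algebra no proper subalgebra maps onto $\fg/[\fg,\fg]$, so $\fa_p\ne\fg$ in this neighborhood, and $K$ is inessential.

To prove Theorem \ref{general}, replace $M$ by an open neighborhood of $K$ on which its hypotheses hold. Then Section \ref{sec:plaques} applies. Let $U$ be an isolating neighborhood of $K$.

\subsection*{A generic element}

Choose finitely many charts $N_i=B_i\times T_i$, $1\le i\le l$, and open sets $N_i'$ with compact closure in $N_i$, such that the $N_i'$ cover $\Lambda\cap\ov U$. Write $(x_i,\pi_i)$ for the coordinates of $N_i$, and $C_i:=\pi_i(\Lambda\cap N_i)$. By compactness there is $\epsilon>0$ with this property: whenever $q\in\ov{N_i'}\cap\ov{N_j'}$, the closed $\epsilon$-ball about $q$ is a compact subset of $N_i\cap N_j$ on which the equivalence of Lemma \ref{between} holds. The case $i=j$ is included.

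Let $S_i\subset C_i$ be the countable set consisting of the branch points of $T_i$, the frontier points of its gaps, and the points of $C_i$ in a fixed countable set that meets every nondegenerate arc. Then
\begin{equation}\label{eq:arc}
\tau\in C_i,\quad b\in T_i\setminus\{\tau\}\quad\Longrightarrow\quad[\tau,b]\cap S_i\ne\varnothing,
\end{equation}
because this arc either lies in $C_i$ or contains a frontier point of a gap.

Let $\mathcal A$ be the family of all ideals $\fa_q$ with $q\notin\Lambda$ or $q\in\pi_i^{-1}(S_i)$ for some $i$. By Lemma \ref{chart} it is a countable family, and its members are proper subspaces of $\fg$. By Proposition \ref{stable} we can fix $Y\in\fg$ {\em belonging to no member of $\mathcal A$}, such that $U$ is isolating for $Y$ and $\ind(Y,U)=\ind(X,U)$. Put
\[
Z:=U\cap\Fix Y,\qquad\varphi:=\varphi^Y .
\]
Since $Y\in\fa_z$ for $z\in Z$, the block $Z$ lies in $\Lambda$ and misses every $\pi_i^{-1}(S_i)$. We must show that $\ind_Z(Y)=0$, and may assume $Z\ne\varnothing$.

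\subsection*{Transverse directions}

We next choose, on a finite cover of a neighborhood of $Z$, a consistent direction across the plaques. If $M$ is a manifold this amounts to a transverse orientation.

A finite subfamily $\mathcal A_0\subset\mathcal A$ determines the set
\[
E:=\{q\in\Lambda:\ \fg_q\subset\fa\text{ for some }\fa\in\mathcal A_0\}.
\]
By Lemma \ref{chart}, $E$ is closed and meets each chart in a union of plaques. It misses $Z$. For $q\in N_i\setminus E$, let $D_i(q)$ be the component of $T_i\setminus\pi_i(E\cap N_i)$ containing $\pi_iq$.

Call a point $q\in\bigcup_iN_i'\setminus E$ {\em thin} if, whenever $q\in\ov{N_i'}$, the set
\[
\{x_i(q)\}\times\ov{D_i(q)}
\]
lies in the open $\epsilon$-ball about $q$. This set is then compact, so the thin points form an open set.

\begin{lemma}
We can choose $\mathcal A_0$ so that every point of $Z$ is thin and $E$ meets every $N_i$.
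\end{lemma}

\begin{proof}
Let $z\in Z\cap\ov{N_i'}$. Take a small neighborhood of $\tau=\pi_iz$ with finite frontier. For each frontier point $b$, use (\ref{eq:arc}) to select a point of $S_i$ on $[\tau,b]$, and put its ideal into $\mathcal A_0$. The connected set $D_i(z)$ then contains none of the points $b$, so it lies in the chosen neighborhood. Doing this for each $i$ makes $z$ thin, along with all nearby points. Enlarging $\mathcal A_0$ preserves thinness at points of $Z$, so compactness gives the first assertion. Each $S_i$ is nonempty by (\ref{eq:arc}), so one more ideal for each chart gives the second.
\end{proof}

Fix such an $E$. For a thin point $q\in N_i'\cap N_j'$, consider the map
\[
\theta\colon C_i\cap\ov{D_i(q)}\longrightarrow C_j\cap\ov{D_j(q)},\qquad\theta(c):=\pi_j(x_i(q),c).
\]
To check its range, note that $c\in\ov{D_i(q)}$ exactly when $[\pi_iq,c]\setminus\{c\}$ misses the projection of $E$. If $\theta(c)\notin\ov{D_j(q)}$, the arc $[\pi_jq,\theta(c)]$ contains a point $b\ne\theta(c)$ of $\Fr D_j(q)$. The point $(x_j(q),b)$ belongs to $E$ and to the $\epsilon$-ball about $q$. By Lemma \ref{between} its $\pi_i$-image lies in $[\pi_iq,c]\setminus\{c\}$, a contradiction.

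Lemma \ref{between}, applied in the same ball, also shows the following. The maps $\theta$ are bijections satisfying the cocycle identity, and for each $c$ the point $\theta(c)$ is locally constant in $q$. They preserve relations of the form $c\in[a,b]$, also when $a$ or $b$ is $\pi_iq$, which corresponds to $\pi_jq$. By construction they preserve the ideals of plaques, and hence membership in $E$.

Write $D=D_i(q)$. A {\em fork} is a point of $D$ that is the median of three points of $\Fr D$. Forks are branch points, so they belong to $S_i$, and they correspond under $\theta$. They do not accumulate in $D$. For if an open set has finite frontier and closure in $D$, each fork in it is a median of three of its frontier points.

Let $W$ be the set of thin points $q$ such that $\pi_iq$ is not a fork, for one, and hence every, $i$ with $q\in N_i'$. It is an open neighborhood of $Z$. For $q\in W\cap N_i'$, delete the forks from $D_i(q)$, and let $R_i(q)$ be the remaining component that contains $\pi_iq$. We call the frontier points of $R_i(q)$ the {\em roots} of $q$ in $T_i$.

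\begin{lemma}
There are one or two roots, and they correspond under $\theta$.
\end{lemma}

\begin{proof}
Let $F$ be the union of $\Fr D$ and the set of forks. The roots are the points $b\in F$ with $[\pi_iq,b]\cap F=\{b\}$, so they correspond under $\theta$. There is at least one, because $R=R_i(q)$ is a nonempty proper open subset of the connected space $T_i$.

Suppose $b_1,b_2,b_3$ are distinct roots. The arc joining any two has its interior in $R$, so their median $v$ is in $R$. If $b_\nu$ is a fork, the arc $[v,b_\nu]$ can be prolonged beyond $b_\nu$ to a point of $\Fr D$. Otherwise $b_\nu$ is already in $\Fr D$. Thus $v$ is a fork, contradicting $v\in R$.
\end{proof}

Gluing the sets $\{(q,b):q\in W\cap N_i',\ b\text{ a root of $q$ in }T_i\}$ by the maps $\theta$ produces a covering $\wt W\to W$. Its number of sheets is locally constant, and is $1$ or $2$. By additivity of the index we may treat the two corresponding parts of $Z$ separately. So assume the number of sheets is a constant $m$.

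Fix an isolating neighborhood $V$ of the $Y$-block $Z$, with $\ov V\subset W$.

\begin{lemma}\label{gaps}
The closure of each component of $V\setminus\Lambda$ misses $Z$.
\end{lemma}

\begin{proof}
Let $q\in(V\setminus\Lambda)\cap N_i'$. The gap containing $\pi_iq$ lies in $D_i(q)$. Its frontier consists of the points $c$ with $[\pi_iq,c]\cap C_i=\{c\}$, so these points correspond under $\theta$. Their ideals form a set $\mathcal B(q)\subset\mathcal A$ with at most two elements, independent of $i$ and locally constant in $q$. Hence $\mathcal B$ is constant on each component of $V\setminus\Lambda$.

Suppose points $q_\nu$ of one component converge to $z\in Z\cap N_i'$. The arc $[\pi_iq_\nu,\pi_iz]$ contains a frontier point $c_\nu$ of the gap of $\pi_iq_\nu$, and $c_\nu\to\pi_iz$. Along a subsequence, the points $(x_i(z),c_\nu)\in\Lambda$ all have the same ideal $\fa\in\mathcal B$. Continuity of stabilizers on $\Lambda$ gives $Y\in\fg_z\subset\fa$, contrary to the choice of $Y$.
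\end{proof}

\subsection*{Pushing across the plaques}

Give each $T_i$ a metric in which arcs are isometric to intervals. Choose continuous functions $\lambda_i\colon W\to[0,1]$ with compact supports in $W\cap N_i'$, whose sum is positive on $\ov V$.

For small $s\ge0$ define a continuous map $\psi^i_s\colon\wt W\to\wt W$ as follows. Over $W\cap N_i'$ it acts on $(q,b)$ by keeping $x_i(q)$ and $b$, and moving $\pi_iq$ the fraction $s\lambda_i(q)$ of the way along $[\pi_iq,b]$. Elsewhere it is the identity. For small $s,t\geq0$ we obtain a map defined over $\ov V$:
\[
f_{s,t}:=\psi^l_s\circ\dots\circ\psi^1_s\circ\wt\varphi_t .
\]

\begin{lemma}\label{push}
There is $\delta>0$ such that, for $0\le s\le\delta$ and $0<t\le\delta$, the map $f_{s,t}$ can fix a point above $q\in\Lambda\cap\ov V$ only if $s=0$ and $q\in Z$.
\end{lemma}

\begin{proof}
For $s=0$ this follows from Lemma \ref{chart}(iii) and compactness.

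For $s>0$, compactness lets us work near a single point of $\wt W$ above some $q_0\in\Lambda\cap\ov V$. There we identify $\wt W$ with $W$. Only indices $i$ with $q_0\in\operatorname{supp}\lambda_i$ matter. Each comes with a root $b_i$, and these roots correspond under $\theta$.

Let $q\in\Lambda$ be near $q_0$. Say that a point $a$ near $q_0$ is {\em below} $q$ if
\[
\pi_iq\notin[\pi_ia,b_i].
\]
This is independent of $i$, by Lemma \ref{between} in the $\epsilon$-ball about $q_0$. Since $\psi^i_s$ shortens the arc $[\pi_ia,b_i]$, it takes points below $q$ to points below $q$. It also takes a point $a$ of the plaque of $q$ to a point below $q$ if $\lambda_i(a)>0$, and fixes $a$ otherwise.

For small $t$, the point $a=\varphi_t(q)$ is in the plaque of $q$ by Lemma \ref{chart}(iii), and some $\lambda_i(a)$ is positive. Therefore $f_{s,t}(q)$ is below $q$. But $q$ is not below itself.
\end{proof}

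Fix $t\in(0,\delta]$ so small that Proposition \ref{cover} applies, and that $\varphi_{t'}$ has no fixed point in $\Fr V$ for $0<t'\le t$. Then fix $s\in(0,\delta]$ so that $f_{s',t}$ has no fixed point over $\Fr V$ for $0\le s'\le s$. Thus
\begin{equation}\label{eq:total}
m\,\ind_Z(Y)=I(f_{0,t}|\wt V)=I(f_{s,t}|\wt V).
\end{equation}
By Lemma \ref{push}, the compact fixed set of $f_{s,t}|\wt V$ lies over $V\setminus\Lambda$. Hence it lies over a union $\Gamma$ of finitely many components of that open set, and the last index in (\ref{eq:total}) equals $I(f_{s,t}|\wt\Gamma)$.

By Lemma \ref{gaps} we have $\ov\Gamma\cap Z=\varnothing$, so
\[
\Fr\Gamma\subset\Fr V\cup(\Lambda\setminus Z).
\]
Decrease the first parameter of $f_{s,t}$ to $0$, and then the second to any $t'\in(0,t]$. By Lemma \ref{push} and the choice of $s$ and $t$, no fixed point appears over $\Fr\Gamma$ during this homotopy. Consequently
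\[
m\,\ind_Z(Y)=I(f_{s,t}|\wt\Gamma)=I(\wt\varphi_{t'}|\wt\Gamma).
\]
The compact set $\ov\Gamma$ misses $\Fix Y$, so the right side vanishes for small $t'$. This proves Theorem \ref{general}, and with it Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{countable}]
Suppose $K$ misses $\Fix G$. Choose an isolating neighborhood $U$ of $K$ that misses $\Fix G$ and meets only countably many orbits of codimension at least $2$. The ideals $\fa_p$ of these orbits are proper, so there are elements $Y$ arbitrarily near $X$ that belong to none of them. By Proposition \ref{stable}, $U\cap\Fix Y$ is an essential block for such a $Y$. It misses all these orbits, contradicting Theorem \ref{main}.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{converse}}\label{sec:examples}

Our examples come from the following data. Fix integers $k,\ell\ge1$, and let $Q:=\TT^k\times(0,\infty)$, with coordinates $(v,r)$. Suppose we are given a smooth nowhere vanishing vector field $L$ on $Q$, a smooth function $\rho(r)>0$, and smooth real functions $\beta_0,\dots,\beta_\ell$ on $Q$, such that:
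\begin{description}
\item[(a)] $\beta_0=\rho$, and $L\beta_j=\beta_{j-1}$ for $1\le j\le\ell$.
\item[(b)] As $r\to0$, uniformly in $v$,
\[
\beta_j\to0,\qquad Lr=O(r),\qquad Lv=O(1),\qquad L\rho/\rho\to0 .
\]
\item[(c)] For each small $\eta>0$ the system $Lv=0$, $Lr=-\eta$ has exactly one solution. This solution is nondegenerate, and its $r$-coordinate tends to $0$ with $\eta$.
\end{description}
Let $A$ be the nilpotent operator $(y_1,\dots,y_\ell)\mapsto(0,y_1,\dots,y_{\ell-1})$ on $(\RR^k)^\ell$. Let
\[
G_{k,\ell}:=(\RR^k)^\ell\rtimes\RR,
\]
where $t\in\RR$ acts by $e^{tA}$. This is a connected nilpotent group. Let $X$ generate its factor $\RR$.

\begin{proposition}\label{construction}
Given such data, $G_{k,\ell}$ acts globally on $\TT^k\times\RR^{k\ell+1}$ so that every orbit has dimension at least $k\ell$, and $\Fix X$ is a $k$-torus of index $\pm1$.
\end{proposition}

\begin{proof}
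We first modify the data away from $r=0$. Multiply $L$ by a positive smooth function of $r$, equal to $1$ near $0$, so that $Lr/r$ is bounded on $Q$. Then $L$ is complete. Multiply $\beta_\ell$ by a cutoff function of $r$, equal to $1$ near $0$, so that $|\beta_\ell|<1$ everywhere, and redefine $\beta_j:=L^{\ell-j}\beta_\ell$. We still have $L\beta_j=\beta_{j-1}$, and nothing has changed for $r$ less than some $r_1>0$.

\smallskip
{\em A flow on $\RR\times\RR^k$.} Use coordinates $(r,z)$, and identify the half-space $r>0$ with the universal cover of $Q$ by
\[
z=\rho(r)\,v,\qquad v\in\RR^k .
\]
The lifted flow of $L$ satisfies
\[
\dot r=Lr,\qquad\dot z=(L\rho/\rho)\,z+\rho\,Lv .
\]
For $r\le0$ use the flow of $\dot r=|r|$, $\dot z=0$. By (b), the combined vector field is continuous, and it vanishes exactly on $r=0$. Since $|\dot r|\le\text{const}\cdot|r|$, a trajectory starting near this hyperplane stays near it for bounded times, and by (b) its $z$-coordinate changes little. So the two flows form one continuous flow.

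Extend $\rho$ and the $\beta_j$ by zero for $r\le0$. They become continuous functions of $(r,z)$, with $\dot\beta_j=\beta_{j-1}$. Put $y_0:=\beta_0v$ for $r>0$, and $y_0:=z$ for $r\le0$. Then $y_0=z$ for all $r<r_1$, so $y_0$ is continuous.

\smallskip
{\em The action.} Adjoin coordinates $y_1,\dots,y_\ell\in\RR^k$, and extend the flow by the linear equations
\[
\dot y_j=y_{j-1}\qquad(1\le j\le\ell).
\]
Its time-$t$ map conjugates the translation of $y=(y_1,\dots,y_\ell)$ by a vector $a$ to the translation by $e^{tA}a$. Thus the flow and the translations define a continuous action of $G_{k,\ell}$, in which the translations act freely.

For $h\in2\pi\ZZ^k$ let
\[
\sigma_h(r,z,y):=\big(r,\ z+\rho h,\ y_1+\beta_1h,\ \dots,\ y_{\ell-1}+\beta_{\ell-1}h,\ y_\ell+(1+\beta_\ell)h\big).
\]
In the variables $(r,z)$ this is the deck transformation $v\mapsto v+h$ for $r>0$, and the identity for $r\le0$. It preserves each $\beta_j$ and adds $\beta_0h$ to $y_0$. Because $\dot\beta_j=\beta_{j-1}$, the map $\sigma_h$ commutes with the flow. It also commutes with the translations. Introduce
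\[
x:=\frac{y_\ell}{1+\beta_\ell},\qquad u_0:=z-\rho x,\qquad u_j:=y_j-\beta_jx\quad(1\le j<\ell).
\]
Then $(x,r,u)$ is a global topological coordinate system: one recovers first $z$, then the $\beta_j$, and then $y$. In these coordinates $\sigma_h$ is $(x,r,u)\mapsto(x+h,r,u)$. The action therefore descends to $\TT^k\times\RR^{k\ell+1}$. The translations act locally freely there, so every orbit has dimension at least $k\ell$. The stationary set of $X$ is the torus
\[
K=\{r=0,\ u=0\}.
\]

{\em The index.} For $|r|<r_1$, differentiation along trajectories gives
\begin{equation}\label{eq:chain}
\dot x=\frac{u_{\ell-1}}{1+\beta_\ell},\qquad\dot u_j=u_{j-1}-\beta_j\dot x\quad(1\le j<\ell).
\end{equation}
For $0<r<r_1$ we have $v=x+u_0/\rho$ and
\begin{equation}\label{eq:trans}
\dot r=Lr,\qquad\dot u_0=(L\rho/\rho)\,u_0+\rho\,Lv-\rho\,\dot x,
\end{equation}
while $\dot r=|r|$ and $\dot u_0=0$ for $r\le0$. The velocity $\hat X:=(\dot x,\dot r,\dot u)$ is continuous. Hence $(\varphi^X_t-\mathrm{id})/t\to\hat X$ uniformly near $K$, and $\ind_K(X)$ is, up to sign, the degree of $\hat X$ at $0$ on a small neighborhood of $K$.

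We compute this degree at the nearby value $(\dot x,\dot r,\dot u)=(0,-\eta,0)$. At a preimage, (\ref{eq:chain}) forces $u=0$, and $\dot r<0$ forces $r>0$. Then $v=x$, and (\ref{eq:trans}) becomes the system in (c). So there is exactly one preimage, and $\hat X$ is smooth near it.

The components (\ref{eq:chain}) vanish on $u=0$ and have invertible derivative with respect to $u$ there. On $u=0$ the other components are $(Lr,\rho\,Lv)$, whose derivative with respect to $(x,r)$ is invertible at the preimage by (c). The full derivative is thus block triangular and invertible, and the degree is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $k=1$ and $\ell=n-2$. View $(r,v)$ as polar coordinates in the punctured $(\xi_1,\xi_2)$-plane, and set
\[
L:=r^4\frac{\partial}{\partial\xi_1},\qquad\beta_0=\rho:=e^{-1/r},\qquad
\beta_j(\xi_1,\xi_2):=\int_0^{\xi_1}(r^{-4}\beta_{j-1})(\xi,\xi_2)\,d\xi .
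\]
The class of smooth functions on the plane that vanish to infinite order at the origin is preserved by division by $r^4$ and by this integration. So every $\beta_j$ is in this class, and (a) holds. We have
\[
Lr=r^4\cos v,\qquad Lv=-r^3\sin v,\qquad L\rho/\rho=r^2\cos v,
\]
which gives (b). The only solution in (c) is $v=\pi$, $r=\eta^{1/4}$, and it is nondegenerate. Apply Proposition \ref{construction}.
\end{proof}

A second choice of data gives the lower bound for abelian groups announced in the Introduction.

\begin{proposition}\label{abelian}
Let $n\ge3$ and $k=\lfloor(n-1)/2\rfloor$. There is an action of $\RR^{k+1}$ on an $n$-manifold that has an essential block and no orbit of dimension less than $k$.
\end{proposition}

\begin{proof}
Take $\ell=1$, so that $G_{k,1}=\RR^{k+1}$. Choose a Morse function $w$ on $\TT^k$ that is negative at its unique absolute minimum and positive at all other critical points. Set
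\[
\beta_0=\rho:=r^2,\qquad\beta_1:=r\,w(v),\qquad
L:=\frac{r}{w^2+|\nabla w|^2}\Big(w\,r\frac{\partial}{\partial r}+\nabla w\cdot\frac{\partial}{\partial v}\Big).
\]
Then $L\beta_1=r^2$, so (a) holds, and (b) is clear. In (c), $v$ must be a critical point with $w(v)<0$, hence the minimum, and $r^2=\eta|w(v)|$. This solution is nondegenerate because $w$ is Morse. Proposition \ref{construction} settles the case $n=2k+1$. For $n=2k+2$, take the product with a line on which $\exp(tX)$ acts as multiplication by $e^{-t}$ and the translations act trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $X\in\fg$ be a regular element and $\mathfrak c$ the generalized null space of $\operatorname{ad}X$. This is a Cartan subalgebra, so it is nilpotent and equal to its own normalizer. In particular $\mathfrak c\ne\fg$, and $\mathfrak c$ is the Lie algebra of the closed subgroup $H:=\{g:\Ad(g)\mathfrak c=\mathfrak c\}$. On $G/H$ the vector field of $X$ vanishes at $eH$. Its linear part there is the map induced by $\operatorname{ad}X$ on $\fg/\mathfrak c$, which is invertible. Therefore $\{eH\}$ is an $X$-block of index $\pm1$.
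\end{proof}

\end{document}
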